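# A sharp slope bound for Seifert fibred surgeries, and a conjecture of Ni and Zhang

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $p/q$-surgery on a non-torus knot in $S^3$ is Seifert fibred over $S^2(a,b,c)$, where $2\le a\le b\le c$. We prove that $|p|\le ab(c+1)^2+c$, and that this bound is attained exactly when $\gcd(a,b)=1$. For any number $n\ge3$ of singular fibres, we determine the slope, the manifold and the knot Floer homology whenever the Euler number exceeds an explicit threshold. This proves the conjecture of Ni and Zhang that each base orbifold $S^2(a,b,c)$ occurs for only finitely many slopes on hyperbolic knots.

## 1. Introduction

Write $S^3_{p/q}(K)$ for $p/q$-surgery on $K\subset S^3$, with $q>0$ and $\gcd(p,q)=1$. For manifolds, $\cong$ denotes orientation-preserving homeomorphism. The unknot counts as a torus knot, and a $(t,s)$-cable has winding number $t\ge2$.

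### Previous results

Ni and Zhang [NZ, Theorem 1.1] classified the Nil surgeries on non-trefoil knots. These have base orbifold $S^2(2,3,6)$, and the positive slopes are $60,144,156,288,300$. Their proof bounds $p$ by about $1.4\cdot10^8$ and finishes with a computer search. They conjectured that finiteness holds in general.

**Conjecture** [NZ, Conjecture 1.6]. *For each orbifold $S^2(a,b,c)$ with $a,b,c\ge2$, there are only finitely many slopes with which surgeries on hyperbolic knots produce Seifert fibred spaces over that orbifold.*

To my knowledge, the best previous results are the following.

* Ni and Zhang proved finiteness for $S^2(2,3,r)$ and $S^2(3,4,r)$, provided that $6r/Q$, respectively $12r/Q$, is not a perfect square for $Q=1,\dots,8$. They proved a similar statement for certain families of surgeries on torus knots [NZ, Theorems 1.4 and 1.5].
* For $S^2(2,3,3)$, $S^2(2,3,4)$ and $S^2(2,3,5)$, the manifolds that arise were determined by Li and Ni [LN] and Gu [Gu]. The largest slopes are $99$, $154$ and $221$.
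* For $S^2(2,2,c)$, they are given by the solution of the prism manifold realization problem [B+, BNOV].
* For non-integral slopes and three singular fibres, Issa and McCoy [IM] solved the realization problem for all but three values of the central weight of the plumbing.

This leaves open the integral slopes over a general base orbifold, which is the main case.

### New results

**Theorem A.** *Let $K$ be a non-torus knot and let $p>0$. Suppose that $Y=S^3_{p/q}(K)$ is Seifert fibred over $S^2(\alpha_1,\dots,\alpha_n)$, with $n\ge3$ and all $\alpha_i\ge2$. Put $c=\max\alpha_i$, and assume*
$$\frac{p}{\alpha_1\cdots\alpha_n}>\max\Big\{\frac c2+3+\frac2c,\ n+2\Big\}.\tag{1}$$
*Then $q=1$ and $n=3$. Moreover, the cone orders can be labelled $a,b,r$, with $\gcd(a,b)=1$, so that for some signs $\eta,\zeta\in\{\pm1\}$ and $t=r+\eta$ the following hold.*

1. *$p=abt^2+\zeta r$.*
2. *$Y\cong S^3_{p/t^2}(T_{a,b})\cong S^3_p(C)$, where $C$is the $(t,abt+\zeta)$-cable of $T_{a,b}$.*
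3. *$K$ and $C$ have the same Alexander polynomial and knot Floer homology.*

The left side of (1) is the absolute value of the Euler number. Every such cable has the stated surgery, so Theorem A solves the realization problem in the range (1).

**Theorem B.** *If $K$ is a non-torus knot and $S^3_{p/q}(K)$ is Seifert fibred over $S^2(a,b,c)$, where $2\le a\le b\le c$, then*
$$|p|\le ab(c+1)^2+c.$$
*Equality is attained by some non-torus knot if and only if $\gcd(a,b)=1$.*

The maximal slopes $99,154,221,300$ above are the four cases $(a,b)=(2,3)$, $3\le c\le6$, of this formula.

**Corollary C.** *Fix $S^2(\alpha_1,\dots,\alpha_n)$ with $n\ge3$ and all $\alpha_i\ge2$. Among the surgeries on non-torus knots that are Seifert fibred over this orbifold, only finitely many slopes and finitely many manifolds occur. In particular, the conjecture above is true.*

The threshold (1) is nearly optimal: its constant $3$ cannot be replaced by any number less than $5/2$ (Remark 6.2). We do not determine $K$ up to isotopy, so the other conjecture of Ni and Zhang [NZ, Conjecture 1.3] is not addressed.

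The proof uses Greene's changemaker obstruction and no computer calculation.

## 2. From surgeries to lattices

Throughout,
$$f(x)=\frac{(x+1)^2}{x}=x+2+\frac1x\qquad(x>0).$$
We have $f(x)=f(1/x)\ge4$, and $f$ is increasing on $[1,\infty)$. The first term of the maximum in (1) is $1+f(c/2)$.

### 2.1 Seifert spaces

Let $Y(\kappa;\gamma_1,\dots,\gamma_n)$ be obtained by surgery on an unknot with coefficient $-\kappa\in\mathbb Z$ and on $n$ of its meridians with coefficients $-1/\gamma_i$. Put $\varepsilon=\kappa-\sum\gamma_i$. The oriented manifold depends only on $\varepsilon$ and on the $\gamma_i$ modulo $1$.

Every oriented Seifert space over $S^2(\alpha_1,\dots,\alpha_n)$ has this form with $\gamma_i=\beta_i/\alpha_i$ in lowest terms and $0<\beta_i<\alpha_i$. Set
$$A=\alpha_1\cdots\alpha_n,\qquad E=|\varepsilon|.$$
If $E\neq0$ then $|H_1|=AE$. If also $n=3$, the manifold is irreducible, contains no incompressible torus, is not a lens space, and determines its three cone orders. These facts are standard; see [Or].

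For coprime $a,b\ge2$, Moser's theorem [Mo] reads
$$S^3_{p/q}(T_{a,b})\cong Y\Big(1;\frac{\beta}{a},\frac{\beta'}{b},\frac{q}{abq-p}\Big),\qquad \frac{\beta}{a}+\frac{\beta'}{b}=1-\frac1{ab},\qquad \varepsilon=\frac{p}{ab(p-abq)}.\tag{2}$$
Here $p\ne abq$; surgery with slope $ab$ is reducible.

Let $C$ be the $(t,s)$-cable of a nontrivial knot $K_0$. By Gordon [Go, §7],
$$S^3_{p/q}(C)\cong S^3_{p/(qt^2)}(K_0)\qquad\text{if }|p-qst|=1,\tag{3}$$
and $S^3_{p/q}(C)$ contains an incompressible torus if $|p-qst|>1$.

### 2.2 The lattices

The *norm* of a vector $x$ is $|x|^2$. The symbol $\oplus$ denotes orthogonal sum, and we regard a dual lattice $\Lambda^*$ as a subset of $\Lambda\otimes\mathbb R$. The lattice of a connected graph consists of the integer functions $\xi$ on its vertices, modulo constants, with $|\xi|^2=\sum_{\text{edges }vv'}(\xi_v-\xi_{v'})^2$.

Write $\alpha_i/\beta_i=[\omega_1,\dots,\omega_\rho]^-$ as a negative continued fraction with all $\omega_j\ge2$. The *leg* $\Lambda_i$ is the lattice with a basis of *vertices* $x_1,\dots,x_\rho$, where $|x_j|^2=\omega_j$, $x_j\cdot x_{j+1}=-1$, and all other products vanish. We call the $\omega_j$ its *weights*. Let $\ell_i\in\Lambda_i^*$ be the dual basis vector of $x_1$. Then
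$$\det\Lambda_i=\alpha_i,\qquad |\ell_i|^2=\beta_i/\alpha_i.$$

The leg is the lattice of a graph $\Gamma_i$, namely a cycle on the vertices $0,1,\dots,\rho$ with $\omega_j-2$ extra edges from $j$ to $0$. In this description $\ell_i\cdot\xi=\xi_1-\xi_0$. Because of the cycle, $\Lambda_i$ has no vector of norm $1$.

Put $\Lambda=\bigoplus\Lambda_i$ and $\ell=\sum\ell_i$. Assume $E>n+2$. We associate a lattice $L$ with the Seifert space as follows.

* If $\varepsilon>0$, then $\kappa>n$. Let $L=\mathbb Zx_0+\Lambda$ be the star-shaped plumbing lattice, with $|x_0|^2=\kappa$ and $x_0\cdot\xi=-\ell\cdot\xi$ for $\xi\in\Lambda$. Here $E=\kappa-|\ell|^2$.
* If $\varepsilon<0$, put $m=-\kappa$. Then $E=m+|\ell|^2$, so $m\ge3$. Let
$$L=\Big\{(\mu,\xi)\in\mathbb Z^m\oplus\Lambda:\ \sum_i\mu_i+\ell\cdot\xi=0\Big\}.\tag{4}$$

Neither lattice has a vector of norm $1$. In the first, every vector outside $\Lambda$ has norm at least $E$. In the second, the unit vectors of $\mathbb Z^m$ violate the equation in (4).

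### 2.3 The changemaker obstruction

A *changemaker* is a vector $\sigma=(\sigma_0,\dots,\sigma_N)$ of positive integers whose subset sums include every integer from $0$ to $\sum\sigma_i$. The inequalities
$$\sigma_j\le1+\sum_{i<j}\sigma_i\qquad(0\le j\le N)\tag{5}$$
imply this property, by induction. Conversely, they hold for every changemaker listed in nondecreasing order. We write $\sigma^\perp$ for the orthogonal complement of $\sigma$ in $\mathbb Z^{N+1}$.

We use two known theorems. A negative definite 4-manifold is called *sharp* if the Ozsváth–Szabó inequality $c_1^2+b_2\le4d$ is attained over every Spin$^c$ structure on its boundary.

* **Ozsváth–Szabó** [OS1, §3]. The double branched cover of a link with a connected alternating diagram is an L-space. It bounds a sharp 4-manifold whose form is the negative of the lattice of one Tait graph of the diagram. Mirroring the diagram exchanges the two Tait graphs, which are planar duals.
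* **Greene** [Gr2, Lemma 2.5 and Theorem 3.3]; see also [Mc, §2]. Let $p>0$, and suppose that $S^3_p(K)$ is an L-space bounding a sharp 4-manifold $X$. Then $-Q_X\cong\sigma^\perp\oplus\mathbb Z^s$ for some $s\geq 0$ and some changemaker $\sigma$ of norm $p$. The torsion coefficients of $K$ vanish for $i>p/2$, and for $0\le i\le p/2$ they are given by
$$8t_i(K)=\min\{|\chi|^2-N-1:\ \chi\in(2\mathbb Z+1)^{N+1},\ \chi\cdot\sigma\equiv p+2i \bmod 2p\}.$$

**Proposition 2.1.** *Suppose that a Seifert space $Y$ as above has $E>n+2$, and that $Y\cong S^3_p(K)$ for a knot $K$ and an integer $p>0$. Then $L$ is isometric to $\sigma^\perp$ for a changemaker $\sigma$ of norm $p$ which determines $\Delta_K$ and $\widehat{HFK}(K)$.*

*Proof.* If $\varepsilon>0$, then $Y$ is the double branched cover of an alternating Montesinos link. The relevant Tait graph is the plumbing tree together with a root, joined to each vertex by enough edges to make its valence equal to its weight. Its lattice is $L$.

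If $\varepsilon<0$, then $-Y=Y(m+n;1-\gamma_1,\dots,1-\gamma_n)$ is of the previous type, and we take the dual Tait graph. This is a cycle of $m+n$ edges in which $n$ edges have been replaced by the graphs $\Gamma_i$, attached at their vertices $0$ and $1$. A function on it, modulo constants, consists of increments $\mu_i$ along the $m$ remaining edges and an element of $\Lambda$, with total increment zero around the cycle. So its lattice is (4).

Now apply the two theorems. Since $L$ has no vector of norm $1$, we have $s=0$. The torsion coefficients determine $\Delta_K$, which determines $\widehat{HFK}(K)$ because $K$ has a positive L-space surgery [OS2]. ∎

## 3. Lemmas on lattices

**Lemma 3.1.** *Let $\Lambda_i$ be a leg of rank $\rho$.*

*(a) Every weight satisfies $\alpha_i\ge(\omega_j-1)\rho+1$. In particular $\omega_j\le\alpha_i$, and $\alpha_i\ge2\rho+1$ unless all weights are $2$.*

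*(b) Every $\psi\in\Lambda_i^*$ satisfies $|\ell_i\cdot\psi|\le|\psi|^2$.*

*(c) If $\psi\in\Lambda_i^*$ and $0<|\psi|^2<2/\alpha_i$, then $\rho=1$ and $\psi=\pm\ell_i$.*

*Proof.* (a) The determinant increases with each weight. When all weights other than $\omega_j$ are $2$, it equals $\rho+1+(\omega_j-2)j(\rho+1-j)$, and $j(\rho+1-j)\ge\rho$.

(b) View $\psi$ as a real function on the vertices of $\Gamma_i$. For $\min\psi<s<\max\psi$, let $\chi_s\in\Lambda_i$ be the indicator function of $\{\psi>s\}$. Then $\psi\cdot\chi_s$ is the sum of $|\psi_v-\psi_{v'}|$ over the edges leaving this set. It is positive and integral, so it is at least $1$. Integrating over $s$ gives
$$|\psi|^2\ge\max\psi-\min\psi\ge|\psi_1-\psi_0|=|\ell_i\cdot\psi|.$$

(c) Since $\alpha_i|\psi|^2$ is an integer, $|\psi|^2=1/\alpha_i$. Some vertex has $\psi\cdot x_j\ne0$, so Cauchy–Schwarz gives $\omega_j\ge\alpha_i$. By (a), $\rho=1$, and then $\psi=\pm\ell_i$. ∎

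Let $\sigma$ be a nondecreasing changemaker, so that $\sigma_0=1$. Let $e_0,\dots,e_N$ be the standard basis of $\mathbb Z^{N+1}$. The vectors of norm $2$ in $\sigma^\perp$ are the $e_i-e_j$ with $i\neq j$ and $\sigma_i=\sigma_j$. We will use the following consequence.

**(R)** *Suppose that $x_1,\dots,x_h\in\sigma^\perp$ have the Gram matrix of a leg with all weights $2$. Then, up to a common sign, $x_j=e_{i_{j-1}}-e_{i_j}$ for distinct indices $i_0,\dots,i_h$ on which $\sigma$ is constant.*

Indeed, the partial sums $x_1+\dots+x_j$ have norm $2$ and pairwise products $1$. So they all share their positive coordinate, or all share their negative coordinate.

We use Greene's standard basis [Gr1, §3]. For $1\le j\le N$, choose a vector $\pi_j$ supported on $\{0,\dots,j-1\}$ with $\pi_j\cdot\sigma=\sigma_j$, as follows. If (5) is strict, take a vector with entries $0$ and $1$. Otherwise take $\pi_j=2e_0+e_1+\dots+e_{j-1}$. Put
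$$z_j=\pi_j-e_j.$$
Let $L_j$ be the lattice of vectors in $\sigma^\perp$ supported on $\{0,\dots,j\}$. It has basis $z_1,\dots,z_j$ and determinant $\sigma_0^2+\dots+\sigma_j^2$.

Part (a) of the next lemma is essentially due to Greene [Gr1, §3]. Part (b) is a modular version of it.

**Lemma 3.2.** *(a) If $z_1,\dots,z_j$ lie in an orthogonal sum of sublattices of $\sigma^\perp$, then each lies in a single summand, and at most two summands are used. In particular, $\sigma^\perp$ is not an orthogonal sum of three nonzero lattices.*

*(b) Let $w\ge2$. Let $\sigma'\in\mathbb Z^J$ have positive entries whose subset sums include $0,1,\dots,w-1$. Suppose that*
$$L'=\{x\in\mathbb Z^J:x\cdot\sigma'\equiv0\bmod w\}$$
*has no vector of norm $1$. Then $L'$ is not an orthogonal sum of three nonzero lattices.*

*Proof.* (a) Suppose that $x=z_j$ is a sum $y+y'$ of nonzero orthogonal integer vectors. Then $\sum_i y_i(x_i-y_i)=0$. The $i$-th term of this sum behaves as follows.

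* If $x_i=0$, it is $-y_i^2$.
* If $x_i=\pm1$, it is $0$ for $y_i\in\{0,x_i\}$ and at most $-2$ otherwise.
* If $x_i=2$, it is $1$ for $y_i=1$, it is $0$ for $y_i\in\{0,2\}$, and it is negative otherwise.

So there are two possibilities. In the first, $y_i\in\{0,x_i\}$ for all $i$. In the second, $x_0=2$, $y_0=1$, $y_h=\pm1$ for one index $h>j$, and $y_i\in\{0,x_i\}$ for all other $i$.

Exchanging $y$ and $y'$ if necessary, assume $y_j=0$. In the first case $0<y\cdot\sigma\le\sigma_j$. In the second case $y\cdot\sigma=s\pm\sigma_h$ with $0<s<\sigma_j\le\sigma_h$. In both cases
$$0<|y\cdot\sigma|<2\sigma_N.\tag{6}$$
Thus $y\notin\sigma^\perp$, and each $z_j$ lies in a single summand.

If $z_j$ is the first basis vector in its summand, it is orthogonal to $L_{j-1}$. Then $\pi_j$ is proportional to $(\sigma_0,\dots,\sigma_{j-1})$. For $j\ge2$ this forces $\sigma_0=\dots=\sigma_{j-1}=1$ and $\sigma_j=j$, which happens for at most one $j$. So at most two summands are used.

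(b) No entry of $\sigma'$ is divisible by $w$. Replace each entry by its distance to $w\mathbb Z$ and sort the entries. Call the result $\sigma=(\sigma_0,\dots,\sigma_N)$. This changes $L'$ only by a signed permutation of coordinates, and $2\sigma_N\le w$.

Entries at most $w/2$ were not altered, so every integer in $[0,w/2]$ is still a subset sum. Hence each $\sigma_j-1$ is a subset sum of earlier entries, and $\sigma$ satisfies (5). Changing the sign of an entry only translates the set of subset sums. So the subset sums of $\sigma$ still cover every residue modulo $w$, and $\sum\sigma_i\ge w-1$. Therefore $(\sigma,w)$ is also a nondecreasing changemaker.

Let $\pi_{N+1}\in\mathbb Z^{N+1}$ be the associated vector, with $\pi_{N+1}\cdot\sigma=w$. Then $z_1,\dots,z_N,\pi_{N+1}$ is a basis of $L'$. By (6), no $z_j$ is a sum of two nonzero orthogonal vectors of $L'$. The same holds for $x=\pi_{N+1}$. For this vector the second possibility above cannot occur, since no index $h$ is available, and the first gives $0<y\cdot\sigma<w$.

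So each basis vector lies in one summand of any orthogonal decomposition of $L'$. The last paragraph of the proof of (a), applied to $(\sigma,w)$, shows that there are at most two summands. ∎

Both signs of $\varepsilon$ will lead to the following configuration.

**Lemma 3.3.** *Let $n\ge3$, and let $u\in\mathbb Z^J$ be a changemaker with $u^\perp=\Lambda_2\oplus\dots\oplus\Lambda_n$. Suppose that $y\in\mathbb Z^J$ satisfies $u\cdot y=1$, and $y\cdot\xi=-\ell\cdot\xi$ for all $\xi\in u^\perp$. Then $n=3$. With $a=\alpha_2$ and $b=\alpha_3$, we have*
$$|u|^2=ab,\qquad|y|^2=1,\qquad\frac{\beta_2}a+\frac{\beta_3}b=1-\frac1{ab}.\tag{7}$$
*In particular $\gcd(a,b)=1$. The pair $(u,y)$ is determined by $\{a,b\}$ up to a signed permutation of coordinates.*

*Proof.* Lemma 3.2(a) gives $n=3$, and $|u|^2=\det u^\perp=ab$. The hypotheses say that $y=u/(ab)-\ell_2-\ell_3$. Thus
$$|y|^2=\frac1{ab}+\frac{\beta_2}a+\frac{\beta_3}b<2.$$
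Since $|y|^2$ is a positive integer, (7) follows. The last equation in (7) determines $\beta_2$ and $\beta_3$. Hence $y$ and the vertices of the two legs form a basis of $\mathbb Z^J$ whose Gram matrix depends only on $a$ and $b$. Finally, $u$ is the dual basis vector of $y$. ∎

We can now state the lattice version of Theorem A. Write $1^k$ for a string of $k$ ones.

**Proposition 3.4.** *Suppose that $n\ge3$, that $E>\max\{1+f(c/2),\,n+2\}$, and that $L$ is isometric to $\sigma^\perp$ for a changemaker $\sigma$. Let $\zeta$ be the sign of $\varepsilon$.*

*Then $n=3$. After renumbering the legs, write $(\alpha_1,\alpha_2,\alpha_3)=(r,a,b)$. There are a sign $\eta$, with $t=r+\eta\ge3$, and a pair $(u,y)$ as in Lemma 3.3, such that up to order*
$$\sigma=\begin{cases}(1^r,\ tu)&\text{if }\zeta=1,\\ (1^{\,r+2\eta-1},\ tu-y)&\text{if }\zeta=-1.\end{cases}$$
*In both cases $|\sigma|^2=abt^2+\zeta r$.*

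The last sentence follows from the displayed formula, (7) and $u\cdot y=1$. We prove the rest in the next two sections. In both, $\sigma$ is nondecreasing and $L$ is identified with $\sigma^\perp$.

## 4. Proof of Proposition 3.4 when $\varepsilon>0$

Let $\phi:L\to\mathbb Z$ be the coefficient of the central vertex $x_0$, so that $\ker\phi=\Lambda$. The vector $x_0+\ell$ is orthogonal to $\Lambda$ and has norm $E$. Extending $\phi$ linearly, we get
$$|x|^2\ge E\,\phi(x)^2\qquad(x\in L\otimes\mathbb R).\tag{8}$$

Let $k\ge1$ be the least index with $\phi(z_k)\ne0$. Put
$$\tau=\sum_{i<k}\sigma_ie_i,\qquad Q=|\tau|^2,\qquad t=\sigma_k,\qquad v=\frac tQ\,\tau-e_k.$$
Then $L_{k-1}\subset\Lambda$ and $z_k-v\in L_{k-1}\otimes\mathbb R$. So $\phi(v)=\phi(z_k)$, and (8) gives
$$E\,\phi(z_k)^2\le1+\frac{t^2}Q.\tag{9}$$
In particular,
$$\frac{t^2}Q>f(c/2).\tag{10}$$

### Step 1: $\tau=1^k$

We use an elementary inequality. If $0<V\le U$ and $\lambda_1,\dots,\lambda_h\ge\lambda\ge1$, then
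$$\frac{(U+\sum\lambda_i)^2}{V+\sum\lambda_i^2}\le\frac{(U+h\lambda)^2}{V+h\lambda^2}.\tag{11}$$
To see this, replace the $\lambda_i$ by their mean $x$, which can only increase the left side. Then note that $(U+hx)^2/(V+hx^2)$ is decreasing for $x\ge V/U$.

Suppose that $\tau\ne1^k$. By Lemma 3.2(a), the vectors $z_1,\dots,z_{k-1}$ occupy one or two legs. By (R), a leg containing some $z_j$ with $\sigma_j>\sigma_{j-1}$ has a weight greater than $2$.

*One leg.* Let $\tau$ have $s\ge1$ entries equal to $1$ and $h=k-s\ge1$ larger entries. The leg contains $z_s$ and has rank at least $k-1$. So $c\ge2k-1$ by Lemma 3.1(a). By (5) and (11),
$$\frac{t^2}Q\le\frac{(s+1+2h)^2}{s+4h}<s+h+\frac32\le\frac c2+2.$$
The strict inequality is equivalent to $sh-s/2+2h-1>0$. This contradicts (10).

*Two legs.* For $0\le j<k$, write $L_j=M_j\oplus M_j'$, where the summands are spanned by those of $z_1,\dots,z_j$ that lie in the first and second leg. Let $\delta_j$ and $\delta_j'$ be their determinants, the zero lattice having determinant $1$. Then $\delta_j\delta_j'=\sum_{i\le j}\sigma_i^2$.

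Suppose that $j+1<k$ and that $z_{j+1}$ lies in the second leg. Then $\pi_{j+1}$ is orthogonal to $M_j$, so
$$\pi_{j+1}=\frac{\sigma_{j+1}}{\delta_j\delta_j'}(\sigma_0,\dots,\sigma_j)+\xi\qquad\text{with }\xi\in(M_j')^*.$$
The vector $\delta_j'\xi$ is integral. Multiplying by $\delta_j'$ and reading coordinate $0$ shows that $\sigma_{j+1}=\lambda\delta_j$ for an integer $\lambda\ge1$. Therefore
$$\delta_{j+1}=\delta_j,\qquad\delta_{j+1}'=\delta_j'+\lambda^2\delta_j>\delta_{j+1}.$$
The symmetric statement holds if $z_{j+1}$ lies in the first leg. Starting from $\delta_0=\delta'_0=1$, induction gives
$$1+\sum_{i\le j}\sigma_i\le\delta_j+\delta_j'.$$

Name the legs so that $z_{k-1}$ lies in the second. Let $z_j$ be the last of $z_1,\dots,z_{k-1}$ in the first. Put $h=k-1-j\ge1$ and $\gamma=\delta_j'/\delta_j$, so that $\gamma<1$. For $1\le i\le h$ we have $\sigma_{j+i}=\lambda_i\delta_j$ with $\lambda_i\ge1$. By (5) and (11),
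$$\frac{t^2}Q\le\frac{(1+\gamma+\sum\lambda_i)^2}{\gamma+\sum\lambda_i^2}\le f(h+\gamma).$$

Also $\sigma_j^2\le\delta_j\delta_j'<\delta_j^2\le\sigma_{j+1}^2$, so the second leg has a weight greater than $2$. We apply Lemma 3.1(a) to it.

* If $\delta_j'=1$, then $\gamma\le1/2$. The leg has rank at least $h$, so $c\ge2h+1$.
* If $\delta_j'>1$, the leg has rank at least $h+1$, so $c\ge2h+3$.

In both cases $1\le h+\gamma\le c/2$. This contradicts (10) and proves Step 1.

### Step 2: $L_{k-1}$ is a whole leg

Now $Q=k$ and $t\le k+1$. By (10), $f(k)\ge t^2/k>f(c/2)\ge4$. Hence
$$c<2k,\qquad k\ge2,\qquad t\ge3.$$
In particular, $\sigma$ has exactly $k$ entries equal to $1$.

The lattice $L_{k-1}$ is generated by the vectors $e_{j-1}-e_j$ with $1\le j<k$. Each has norm $2$ and so lies in a single leg, and consecutive ones are not orthogonal. Thus $L_{k-1}$ lies in one leg, say $\Lambda_1$, of rank $\rho\ge k-1$.

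If $\rho=k-1$, then $\Lambda_1=L_{k-1}$ because $L_{k-1}$ is primitive, and so $\alpha_1=k<2\rho+1$. If $\rho\ge k$, then $\alpha_1\le c<2\rho+1$. In either case all weights of $\Lambda_1$ are $2$, by Lemma 3.1(a). By (R), $\Lambda_1$ is supported on coordinates where $\sigma_i=1$. Thus $\Lambda_1=L_{k-1}$ and $\alpha_1=k\le c$.

### Step 3: the other legs vanish on the first $k$ coordinates

Let $z$ be a vertex of another leg. It is orthogonal to $L_{k-1}$, so $z=\lambda\tau+z'$, where $\lambda\in\mathbb Z$ and $z'$ is supported on the indices $\ge k$. Since $|z|^2\le c<2k$, we have $|\lambda|\le1$.

If $\lambda\ne0$, change the sign of $z$ so that $\lambda=1$. Applying (8) to $v-z/2$ gives
$$\begin{aligned}E&\le k\Big(\frac tk-\frac12\Big)^2+\Big|e_k+\frac{z'}2\Big|^2\\&\le\Big(\frac k4+1+\frac1k\Big)+\Big(2+\frac{|z'|^2}2\Big)\\&\le\frac{|z|^2}2+3+\frac1k\ <\ \frac c2+3+\frac2c.\end{aligned}$$
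This contradicts the hypothesis on $E$. So $\lambda=0$.

### Step 4: conclusion

Write $\sigma=(1^k,t'u)$ with $t'>0$ and $u$ primitive. The homomorphism $\sigma^\perp\to\mathbb Z$, $(x,y)\mapsto u\cdot y$, is onto because $\sigma_0=1$. Its kernel is $L_{k-1}\oplus u^\perp$, which contains $\Lambda$ by Steps 2 and 3. So this homomorphism is $\pm\phi$. Replacing the isometry $L\to\sigma^\perp$ by its negative if necessary, we may assume that it is $\phi$. It follows that
$$u^\perp=\Lambda_2\oplus\dots\oplus\Lambda_n,\qquad|\phi(z_k)|=u_k.$$
By (9), $Eu_k^2\le1+f(k)\le1+f(c)<4E$. Thus $u_k=1$ and $t'=t$.

Write the central vertex as $x_0=(x,y)$ with $x\in\mathbb Z^k$. Then $u\cdot y=1$, and $y\cdot\xi=-\ell\cdot\xi$ for $\xi\in u^\perp$.

The vector $x$ has product $-1$ with the first vertex of $\Lambda_1$ and is orthogonal to the others. By (R), its coordinates are all equal except for one, which differs from the rest by $1$. Hence $x\cdot\tau\equiv\pm1\pmod k$. But $0=x_0\cdot\sigma=x\cdot\tau+t$, and $3\le t\le k+1$. So $t=k\pm1$.

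Finally, for $j\ge k$, inequality (5) gives
$$t\Big(u_j-\sum_{k\le i<j}u_i\Big)\le k+1\le t+2<2t.$$
So $u$ satisfies (5) and is a changemaker. Lemma 3.3 applies, and $\sigma=(1^r,tu)$ with $r=k=\alpha_1$. ∎

## 5. Proof of Proposition 3.4 when $\varepsilon<0$

### Step 1: comparing two descriptions of $L$

The lattice (4) contains
$$R=\Big\{(\mu,0):\sum\mu_i=0\Big\},$$
which is generated by a chain of $m-1$ vectors of norm $2$. Apply (R), negating the isometry $L\to\sigma^\perp$ if necessary. We obtain a set $B\subset\{0,\dots,N\}$ of $m$ indices on which $\sigma$ has a constant value $w$. We can index the coordinates of $\mathbb Z^m$ by $B$ so that each $(\mu,0)\in R$ is identified with $\sum_{i\in B}\mu_ie_i$.

For $x\in\mathbb Z^{N+1}$, let $x'\in\mathbb Z^J$ denote its part outside $B$, where $J=N+1-m$. Put
$$L'=\{x'\in\mathbb Z^J:x'\cdot\sigma'\equiv0\bmod w\}.$$

Each $x\in\sigma^\perp$ has a second description $(\mu,\xi)$ as an element of (4). The maps $x\mapsto\xi$ and $x\mapsto x'$ both have kernel $R$, and their images are $\Lambda$ and $L'$. So they induce an isomorphism of abelian groups
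$$F:\Lambda\to L',\qquad F\xi=x'.$$

Pairing $x$ with $R$ shows that $\mu_i-x_i$ is independent of $i\in B$. This integer is linear in $x$ and vanishes on $R$. So there is $\psi\in\Lambda^*$ with
$$\mu_i=x_i+\psi\cdot\xi\qquad(i\in B).\tag{12}$$
Substitute (12) and $\sum\mu_i=-\ell\cdot\xi$ into the equations $x\cdot\sigma=0$ and $|x|^2=|\mu|^2+|\xi|^2$. We obtain
$$\sigma'\cdot F\xi=w\,(\ell\cdot\xi+m\,\psi\cdot\xi),\tag{13}$$
$$|F\xi|^2=|\xi|^2-2(\ell\cdot\xi)(\psi\cdot\xi)-m(\psi\cdot\xi)^2.\tag{14}$$
These identities extend to $\Lambda\otimes\mathbb R$.

### Step 2: determining $\psi$

Suppose that $\psi=0$. Then $F$ is an isometry, so $L'$ has no vector of norm $1$, and therefore $w\ge2$. Each of $0,\dots,w-1$ is a subset sum of $\sigma$, and such a sum uses no index in $B$. Lemma 3.2(b) now contradicts $n\ge3$. So $\psi\neq0$.

Put $\nu=|\psi|^2>0$. The real vector $\xi=\ell+(1-\ell\cdot\psi)\psi/\nu$ satisfies $\psi\cdot\xi=1$. By (14),
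$$0<|F\xi|^2=|\xi-\ell|^2-E=\frac{(1-\ell\cdot\psi)^2}\nu-E.$$
Summing Lemma 3.1(b) over the legs gives $|\ell\cdot\psi|\le\nu$. Together with Cauchy–Schwarz, this yields
$$m+|\ell|^2=E<\frac1\nu+2+\min\{|\ell|^2,\nu\}.$$

Since $m\ge3$, the first term in the minimum shows that $\nu<1$. The second shows that $f(1/\nu)>E>f(c/2)$. Hence $\nu<2/c$.

Every nonzero component of $\psi$ in a leg has norm at least $1/c$. So $\psi$ has exactly one nonzero component, say in $\Lambda_1^*$. By Lemma 3.1(c),
$$\Lambda_1=\mathbb Z\xi_1,\qquad|\xi_1|^2=r:=\alpha_1>c/2,\qquad\psi=-\eta\ell_1,$$
where $\xi_1$ is the unique vertex of $\Lambda_1$ and $\eta=\pm1$. It follows that
$$|\ell|^2\le\frac1r+(n-1)\Big(1-\frac1c\Big)<n-1.$$
Since $E>n+2$, we conclude that
$$m\ge4.\tag{15}$$

### Step 3: a formula for $\sigma'$

Let $\Lambda'=\Lambda_2\oplus\dots\oplus\Lambda_n$, the kernel of $\psi$. Put $y=-\eta F\xi_1$ and $d=|y|^2\ge1$. By (14) and its polarization, $F$ is an isometry on $\Lambda'$, and
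$$d=r+2\eta-m,\qquad y\cdot F\xi=-\ell\cdot\xi\quad(\xi\in\Lambda').$$

Define $u\in\mathbb R^J$ by $u\cdot F\xi=w\,\psi\cdot\xi$ for all $\xi\in\Lambda$. It is integral because $w\mathbb Z^J\subset L'$, and it satisfies $u\cdot y=w$. Set
$$t=r+\eta=d+m-\eta.$$
By (15), $t\ge4$ and $t>d$. We claim that
$$\sigma'=tu-wy.\tag{16}$$
By (13), both sides have product $w\,\ell\cdot\xi$ with $F\xi$ for $\xi\in\Lambda'$, and both have product $w(m-\eta)$ with $y$. These vectors span $\mathbb R^J$, which proves (16).

### Step 4: $w=1$

Suppose that $w>1$. Then $0\notin B$, and (16) gives $1=tu_0-wy_0$. Since $t,w>1$, both $u_0$ and $y_0$ are nonzero.

Extend $u$ by zero on $B$, and let $k$ be the least index with $u_k\ne u_0\sigma_k$. Then $1\le k\le\min B$. For $j<k$, equation (16) gives $y_j=y_0\sigma_j\ne0$. Thus $k\le d$, and
$$|z_k|^2\le k+4\le d+4\le r+6-m.$$

Let $(\mu,\xi)$ be the second description of $z_k$. Then
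$$w\,\psi\cdot\xi=u\cdot z_k=u_0\sigma_k-u_k\ne0.$$
So $\xi$ has a nonzero component in $\Lambda_1$, and $|\xi|^2\ge r$. The vector $z_k$ vanishes on $B\setminus\{k\}$, so by (12) at least $m-1$ coordinates of $\mu$ are nonzero. Hence
$$|z_k|^2\ge r+m-1.$$
The two estimates give $2m\le7$, contradicting (15).

### Step 5: conclusion

Since $w=1$, we have $L'=\mathbb Z^J$, $u\cdot y=1$, $u^\perp=F\Lambda'$ and $\sigma'=tu-y$.

Let $j\notin B$. From $tu_j=\sigma_j+y_j>-d>-t$ we get $u_j\ge0$. Also $u_j\ne0$, since $u^\perp$ has no vector of norm $1$. By (5),
$$t\Big(u_j-\sum_{i<j,\ i\notin B}u_i\Big)\le1+m+\sum_i|y_i|\le1+m+d=t+1+\eta<2t.$$
So $u$ is a changemaker, and Lemma 3.3 applies. It gives $n=3$ and $d=1$, whence $m=r+2\eta-1$. Up to order, $\sigma=(1^m,tu-y)$. ∎

## 6. Proofs of the main results

For non-integral slopes we use three known results. Suppose that $Y=S^3_{p/q}(K)$ is Seifert fibred over $S^2(\alpha_1,\dots,\alpha_n)$, with $n\ge3$, $p>0$ and $q\ge2$.

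* **(N1)** $Y$ is not Haken, so $n=3$ (Boyer–Zhang [BZ, Corollary J]; see also [IM, §1]).
* **(N2)** If $q\ge9$, then $K$ is a torus knot or a cable of a torus knot ([IM, Proposition 2.3], which rests on [LM]).
* **(N3)** Suppose that the central weight of the minimal definite plumbing bounded by $Y$ has absolute value at least $3$. Then $Y\cong S^3_{p/q}(K')$ for some $K'$ that is a torus knot or a cable of a torus knot [IM, Theorem 1.1].

The absolute value in (N3) is always greater than $E$.

**Lemma 6.1.** *In this situation, if $K$ is a cable of a nontrivial torus knot, then $2q\le c+1$ and $E<1+f(c/2)$.*

*Proof.* Let $K$ be the $(t,s)$-cable of $T_{\pm a,b}$. Since $q\ge2$, we have $p\ne qst$. Since $Y$ has no incompressible torus, $p=qst\pm1$. By (3) and (2), the cone orders are $a$, $b$ and $r=|p\mp abqt^2|$, where the sign depends on the handedness of the torus knot.

Now $r\ge2$ and $r\equiv\pm1\pmod{qt}$. So $2q\le qt\le r+1\le c+1$, and
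$$E=\frac p{abr}\le\frac{qt^2}r+\frac1{ab}\le\frac{f(r)}q+\frac16\le\frac{f(c)}2+\frac16<1+f(c/2).\qquad∎$$

**Proof of Theorem A.** We have $E=p/A$, so (1) is the hypothesis on $E$ in Proposition 3.4. In particular $E>5$.

Suppose first that $q\ge2$. By Lemma 6.1 and (N2), $q\le8$. By (N3) and Lemma 6.1, $Y$ is $p/q$-surgery on a torus knot $T_{\pm a,b}$. If $r$ is the third cone order, then $p\le abq+r$, so
$$E\le\frac qr+\frac1{ab}\le4+\frac16.$$
This is a contradiction. Hence $q=1$.

Propositions 2.1 and 3.4 now give $n=3$ and $p=abt^2+\zeta r$, with $t=r+\eta\ge3$ and $\gcd(a,b)=1$. This is conclusion 1.

By (7) and (2), the manifolds $Y$ and $S^3_{p/t^2}(T_{a,b})$ have the same Seifert invariants at the fibres of orders $a$ and $b$. They also have the same value $\varepsilon=\zeta p/(abr)$. These data determine the third invariant modulo $1$, so $Y\cong S^3_{p/t^2}(T_{a,b})$. Since
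$$p=t(abt+\zeta)-\zeta\eta,$$
formula (3) shows that $Y\cong S^3_p(C)$. This is conclusion 2.

Propositions 2.1 and 3.4 therefore apply to $C$ as well, with the same Seifert invariants. For conclusion 3, it suffices to show that these invariants determine $\sigma$.

The sign $\zeta$ is the sign of $\varepsilon$, and
$$E=r+2\eta+\frac1r+\frac{\zeta r}A.$$
Suppose that this also holds for a pair $(r',\eta')$, where $r'\ne r$ is another cone order. Let $\alpha$ be the third cone order, so that $A=rr'\alpha$. Subtracting the two equations shows that
$$\Big(\frac1r-\frac1{r'}\Big)\Big(1-\frac\zeta\alpha\Big)$$
is an integer. But its absolute value lies strictly between $0$ and $3/4$.

So $r$ is determined, and hence so are $\eta$ and $\{a,b\}$. By Lemma 3.3 and Proposition 3.4, $\sigma$ is determined up to a signed permutation, and its entries are positive. Thus $K$ and $C$ have the same changemaker. Conclusion 3 follows from Proposition 2.1. ∎

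**Proof of Theorem B.** The case $p=0$ is trivial, and by taking mirror images we may assume $p>0$. We have $c\ge3$, because the cyclic group $H_1(Y)$ cannot surject onto $H_1^{\rm orb}(S^2(2,2,2))=(\mathbb Z/2)^2$. For $c\ge3$,
$$5<1+f(c/2)<f(c).$$

If (1) fails, then $p<Af(c)=ab(c+1)^2$. If (1) holds, Theorem A gives a cone order $r$ with
$$p\le Af(r)+r\le Af(c)+c=ab(c+1)^2+c.$$
Equality forces $r=c$, and then the other two cone orders $a$ and $b$ are coprime.

Conversely, let $\gcd(a,b)=1$ and $t=c+1$. The $(t,abt+1)$-cable of $T_{a,b}$ is not a torus knot. By (3) and (2), its surgery with slope
$$t(abt+1)-1=ab(c+1)^2+c$$
is Seifert fibred over $S^2(a,b,c)$. ∎

**Proof of Corollary C.** Theorem B bounds $|p|$ when $n=3$. When $n\ge4$, Theorem A gives
$$|p|\le A\max\Big\{\frac c2+3+\frac2c,\ n+2\Big\}.$$
If $p=0$, then $q=1$. Otherwise (N2) and Lemma 6.1 give $q\le\max\{8,(c+1)/2\}$. So there are finitely many slopes. There are finitely many choices of the $\beta_i$ and of $\varepsilon=\pm p/A$, and hence finitely many manifolds. ∎

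**Remark 6.2 (the threshold).** The twisted torus knot $K(a,b,a+b,r)$ has a Seifert fibred surgery with slope $ab+r(a+b)^2$ and base orbifold $S^2(a,b,r)$; see [DMM, EMM]. Take $(a,b,r)=(2,c,2)$ with $c\ge5$ odd. Then
$$p=2(c+1)(c+4),\qquad E=\frac c2+\frac52+\frac2c>5.$$
The knot is not a torus knot, since by (2) an integral surgery on a torus knot with three singular fibres has $E\le2/3$. For the orbifold $S^2(2,2,c)$, conclusion 1 of Theorem A would give $p\le18c+2$, which is false here. So the constant $3$ in (1) cannot be replaced by any number less than $5/2$.
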